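\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sk}{\hat{\chi}_{\Z/2}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\So}{SO}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of the selection rules for topology change]{A short proof of the selection rules for $\Spin(1, n)_0$-Lorentzian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\emph{Abstract:} Smirnov and Torres determined, in every dimension, which pairs of $\Spin$ cobordant manifolds are joined by a $\Spin(1, n)_0$-Lorentzian cobordism. We give a short proof of their theorem from textbook material. The underlying congruence between the Euler characteristic and the Kervaire semi-characteristic is proven directly on the cobordism, without Wu classes, doubles, or relative characteristic classes.

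\tableofcontents

\section{Introduction}

Let $N_1$ and $N_2$ be closed $n$-manifolds, not both empty. We write $(M; N_1, N_2)$ for a cobordism between them, that is, a compact $(n+1)$-manifold $M$ bounded by $N_1 \sqcup N_2$. A spacetime in which space begins as $N_1$ and ends as $N_2$ is modelled as follows.

\begin{definition}\label{Definition Lorentzian}
The pair $((M; N_1, N_2), g)$ is a Lorentzian cobordism if

(A) $g$ is a time-oriented Lorentzian metric on $M$,

(B) $g$ restricts to a Riemannian metric on $\partial M$, and

(C) the future points into $M$ along $N_1$ and out of $M$ along $N_2$.
\end{definition}

Item (C) is the convention of \cite{Reinhart} and of \cite[Definition 2 and Lemma 1]{ST}. Reinhart \cite{Reinhart} and Sorkin \cite{Sorkin} found that Euler characteristics decide whether such a metric exists. Gibbons-Hawking \cite{GH} discovered a further selection rule for $(3+1)$-spacetimes that carry spinors: the Kervaire semi-characteristic of space is conserved. Smirnov-Torres \cite{ST} then obtained the complete rules in all dimensions. Their result is Theorem \ref{Theorem Main} of Section \ref{Section Existence}, and the purpose of this note is to simplify its proof.

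The difficulty lies in the congruence $\chi(M) \equiv \sk(\partial M) \bmod 2$ for compact $\Spin$ manifolds of dimension $2$, $4$ or $6$ modulo $8$. Two arguments for it are given in \cite{ST}. One covers the dimensions $4k+2$, using results of Kervaire-Milnor \cite{KM} and Lusztig-Milnor-Peterson \cite{LMP}. The other is general. It quotes from Hopkins-Singer \cite[Lemma E.1]{HS} that the middle Wu class vanishes on closed manifolds, carries this over to $M$ through the double and Kervaire's relative classes \cite{Kervaire}, and ends with a degree-by-degree count in a truncated exact sequence. Hoekzema \cite{Hoekzema} derives the vanishing from Wu's formula and the Adem relations. More recently, Hoekzema-Stehouwer-Vesel\'a \cite{HSV1, HSV2} have treated $\Spin$ and other tangential structures in the language of cut-and-paste groups, again by way of the middle Wu class.

We shorten the argument in two ways.
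\begin{itemize}
\item We push cohomology classes from $M$ forward to an ambient sphere. For $\Spin$ manifolds this commutes with $\Sq^1$ and $\Sq^2$, which vanish on a sphere. A boundary makes no difference here, so Wu classes, Wu's formula, the double and Kervaire's theory all drop out.
\item We work with all degrees at once. The semi-characteristic of $\partial M$ is then visibly the nullity of the intersection form of $M$, and no sequence has to be truncated.
\end{itemize}
The devices themselves are classical, and our contribution is the shorter route. The link between the semi-characteristic and the intersection form is due to Kervaire-Milnor \cite[Lemma 5.6]{KM}, and it also underlies \cite{GH, ST}. Comparing Steenrod squares with a push-forward is the method of Atiyah-Hirzebruch \cite{AH}. The two Adem relations that we use are the first cases of \cite[Proposition 5.1]{Hoekzema}. Correcting the Euler characteristic by connected sums follows \cite{Reinhart, GH, ST}, and the use of quaternionic projective spaces is taken from \cite{ST}. No result of the papers cited so far is assumed below.

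Manifolds are smooth and need not be connected. Cohomology has $\Z/2$ coefficients, $H^\ast$ is the direct sum over all degrees, and $b(X) := \dim H^\ast(X)$.

\section{Preliminaries and background results}

\subsection{Lorentzian cobordisms}

For a cobordism $(M; N_1, N_2)$, put
\[ e(M) := \chi(M) - \chi(N_1). \]
We recall the criterion of Reinhart and Sorkin together with its standard proof.

\begin{lemma}\label{Lemma Euler} Reinhart \cite{Reinhart}, Sorkin \cite{Sorkin}. A Lorentzian cobordism has $e(M) = 0$. Conversely, if $M$ is connected, $n \geq 1$ and $e(M) = 0$, then $M$ carries a metric as in Definition \ref{Definition Lorentzian}. For every cobordism,
\begin{equation}\label{Equation Euler}
e(M) = \begin{cases} \chi(M) & \text{if $n$ is odd,}\\ \frac{1}{2}\left(\chi(N_2) - \chi(N_1)\right) & \text{if $n$ is even.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take a Morse function $f\colon M \to [0,1]$ with $f^{-1}(0) = N_1$, $f^{-1}(1) = N_2$ and no critical points on $\partial M$. Counting cells gives $e(M) = \sum (-1)^{\lambda}$, where $\lambda$ runs over the indices of the critical points. The same count for $1 - f$ gives $\chi(M) - \chi(N_2) = (-1)^{n+1}e(M)$. This proves (\ref{Equation Euler}) for even $n$, while for odd $n$ we have $\chi(N_1) = 0$.

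The vector fields that point inward along $N_1$ and outward along $N_2$ form a convex set. Hence those with isolated zeros all have the index sum of the gradient of $f$, which is $e(M)$. A future-directed timelike field is one of them and has no zeros, so its existence forces $e(M) = 0$.

For the converse, enclose the zeros of the gradient in one interior ball. The gradient has degree $e(M) = 0$ on the boundary of this ball. By Hopf's degree theorem \cite[\S 7]{Milnor1}, it can be changed inside the ball to a field $V$ without zeros. Choose a Riemannian metric $h$ in which $V$ has unit length and is orthogonal to $\partial M$, and take $g = h - 2\,h(V, \cdot) \otimes h(V, \cdot)$, time-oriented by $V$.
\end{proof}

\subsection{$\Spin(1, n)_0$-structures}\label{Section Spin}

A $\Spin(1,n)_0$-structure on an oriented and time-oriented spacetime is a lift of its $\So(1,n)_0$-bundle of frames to the double cover $\Spin(1,n)_0$. A timelike field reduces both the Lorentzian and the Riemannian frame bundle to the same $\So(n)$-bundle, and both double covers restrict to $\Spin(n)$ over $\So(n)$. Such a lift is therefore the same thing as a $\Spin$ structure on $M$. Accordingly, a $\Spin(1,n)_0$-Lorentzian cobordism is a $\Spin$ cobordism with a metric as in Definition \ref{Definition Lorentzian}.

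We use three standard facts \cite[Chapter II]{LM}, \cite{Milnor2}. A manifold admits a $\Spin$ structure exactly when $w_1 = w_2 = 0$. An interior connected sum of $\Spin$ manifolds is $\Spin$, with the same structure on the boundary. The circle has two $\Spin$ structures, of which one bounds and the other generates $\Omega_1^{\Spin} \cong \Z/2$.

\subsection{Steenrod squares}

The operations $\Sq^i$ are natural for maps of pairs, obey the Cartan formula, and satisfy $\Sq^q x = x^2$ when $x$ has degree $q$ \cite[Section 4.L]{Hatcher}. The Thom class $U$ of a vector bundle $\nu$ satisfies $\Sq^i U = w_i(\nu) U$ \cite[\S 8]{MS}. We need two Adem relations \cite[Section 4.L]{Hatcher}, valid for all $l \geq 0$:
\begin{equation}\label{Equation Adem}
\Sq^1\Sq^{2l} = \Sq^{2l+1}, \qquad \Sq^2\Sq^{4l} = \Sq^{4l+2} + \Sq^{4l+1}\Sq^1.
\end{equation}

\section{Existence of $\Spin(1, n)_0$-Lorentzian cobordisms}\label{Section Existence}

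The selection rule in odd dimensions involves the following invariant.

\begin{definition}
A closed $(2q-1)$-manifold $N$ has Kervaire semi-characteristic
\[ \sk(N) := \sum_{i < q} \dim H^i(N) = \tfrac{1}{2}\, b(N) \mod 2. \]
\end{definition}

The two expressions agree by Poincar\'e duality. We use the second, as is done for instance in \cite{Lavrukhin}.

\begin{theorem}\label{Theorem Main} Smirnov-Torres \cite[Section 3.2]{ST}. Let $(\hat{M}; N_1, N_2)$ be a $\Spin$ cobordism between closed $n$-manifolds. A $\Spin(1,n)_0$-Lorentzian cobordism $((M; N_1, N_2), g)$ exists
\begin{enumerate}
\item if and only if $\chi(N_1) = \chi(N_2)$, when $n$ is even;
\item if and only if $\sk(N_1) = \sk(N_2)$, when $n \equiv 1, 3, 5 \bmod 8$;
\item always, when $n \equiv 7 \bmod 8$.
\end{enumerate}
When it exists, $M$ can be chosen to induce the same $\Spin$ structures on $N_1$ and $N_2$ as $\hat{M}$.
\end{theorem}

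\subsection{The parity of the Euler characteristic}

\begin{proposition}\label{Proposition Parity}
If $M$ is a compact $\Spin$ manifold of dimension $2q$ and $q$ is not divisible by $4$, then $\chi(M) \equiv \sk(\partial M) \bmod 2$.
\end{proposition}

\begin{proof}
Let $A := H^\ast(M, \partial M)$. Write $\int\colon A \to \Z/2$ for evaluation on the fundamental class, which is zero outside degree $2q$.

\smallskip
\emph{Step 1: $\int \Sq^1 y = \int \Sq^2 y = 0$ for all $y \in A$.}
Embed $M$ in a sphere $S$ of large dimension, with normal bundle $\nu$ and Thom class $U$. Let $T \subset S$ be a small normal disc bundle; its boundary consists of the sphere bundle and the discs over $\partial M$. The collapse $c\colon S \to T/\partial T$ gives
\begin{equation}\label{Equation Collapse}
{\textstyle\int} y = c^\ast(yU) \in \widetilde{H}^\ast(S) = \Z/2,
\end{equation}
because $c_\ast[S] = [T, \partial T]$ and the Thom isomorphism sends this class to $[M, \partial M]$. Since $TM \oplus \nu$ is stably trivial and $M$ is $\Spin$, we have $w_1(\nu) = w_2(\nu) = 0$, that is, $\Sq^1 U = \Sq^2 U = 0$. For $i = 1, 2$, the Cartan formula now yields
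\[ {\textstyle\int} \Sq^i y = c^\ast\big(\Sq^i(yU)\big) = \Sq^i c^\ast(yU) = 0, \]
as $\widetilde{H}^\ast(S)$ is concentrated in one degree.

\smallskip
\emph{Step 2: $\int x^2 = 0$ for all $x \in A$.}
Squaring is additive modulo $2$, so we may assume that $x$ has degree $q$. By (\ref{Equation Adem}),
\[ x^2 = \Sq^q x = \begin{cases} \Sq^1(\Sq^{q-1}x) & \text{if $q$ is odd,}\\ \Sq^2(\Sq^{q-2}x) + \Sq^1(\Sq^{q-2}\Sq^1 x) & \text{if $q \equiv 2 \bmod 4$,}\end{cases} \]
and Step 1 applies.

\smallskip
\emph{Step 3: the count.}
Lefschetz duality identifies $H^\ast(M)$ with the dual of $A$, and the natural map $j\colon A \to H^\ast(M)$ with the adjoint of the form $(x, y) \mapsto \int xy$. In particular, the source and the target of $j$ both have dimension $b(M)$. The exact sequence of the pair $(M, \partial M)$ therefore gives
\[ b(\partial M) = \dim \ker j + \dim \coker j = 2\,\big(b(M) - \operatorname{rank} j\big). \]
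The form is alternating by Step 2, and an alternating form over any field has even rank. Hence $\frac{1}{2}b(\partial M) \equiv b(M) \equiv \chi(M) \bmod 2$.
\end{proof}

\subsection{The selection rules}

\begin{proof}[Proof of Theorem \ref{Theorem Main}]
\emph{Necessity.} A $\Spin(1,n)_0$-Lorentzian cobordism has $e(M) = 0$ by Lemma \ref{Lemma Euler}. For even $n$, this says $\chi(N_1) = \chi(N_2)$. For $n \equiv 1, 3, 5 \bmod 8$, it says $\chi(M) = 0$, and Proposition \ref{Proposition Parity} gives $\sk(N_1) + \sk(N_2) = 0$.

\smallskip
\emph{Sufficiency for $n \geq 2$.} Replace $\hat{M}$ by the connected sum of its components. By Lemma \ref{Lemma Euler} and Section \ref{Section Spin}, it is enough to reach $e = 0$ by connected sums with closed connected $\Spin$ manifolds. For even $n$, we already have $e(\hat{M}) = 0$ by (\ref{Equation Euler}).

For odd $n$, we have $e = \chi$, and a connected sum with $X$ adds $\chi(X) - 2$ to it. Thus $S^1 \times S^n$ adds $-2$ and $S^2 \times S^{n-1}$ adds $2$, so any even value can be brought to zero. In case (2), $\chi(\hat{M})$ is even by Proposition \ref{Proposition Parity}. In case (3), write $n + 1 = 8k$. If $\chi(\hat{M})$ is odd, first take the connected sum with $\mathbb{H}P^{2k}$, which is $3$-connected, hence $\Spin$, and has Euler characteristic $2k + 1$.

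\smallskip
\emph{Sufficiency for $n \leq 1$.} If $n = 1$, the hypothesis says that $N_1 \sqcup N_2$ consists of an even number of circles. The non-bounding ones are even in number because $\hat{M}$ exists, and hence so are the bounding ones. Join circles of the same type in pairs by $\Spin$ cylinders. Each cylinder has $e = 0$, wherever its ends lie, and Lemma \ref{Lemma Euler} applies to it. If $n = 0$, then $N_1$ and $N_2$ have the same number of points, counted with or without signs. They are therefore isomorphic, and we take $M = N_1 \times [0,1]$.
\end{proof}

Every closed oriented $3$-manifold is $\Spin$, and $\Omega_3^{\Spin} = 0$ \cite{Milnor2}. For $n = 3$ the cobordism $\hat{M}$ thus always exists, and Item (2) is the selection rule of Gibbons-Hawking \cite{GH}.

\begin{thebibliography}{99}

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, \emph{Cohomologie-Operationen und charakteristische Klassen}, Math. Z. 77 (1961), 149--187.

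\bibitem{GH} G. W. Gibbons and S. W. Hawking, \emph{Selection rules for topology change}, Comm. Math. Phys. 148 (1992), 345--352.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hoekzema} R. S. Hoekzema, \emph{Manifolds with odd Euler characteristic and higher orientability}, Int. Math. Res. Not. IMRN (2020), no. 14, 4496--4511; arXiv:1704.06607.

\bibitem{HSV1} R. S. Hoekzema, L. Stehouwer and S. Vesel\'a, \emph{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

\bibitem{HSV2} R. S. Hoekzema, L. Stehouwer and S. Vesel\'a, \emph{The Euler characteristic of $\mathrm{Pin}^{\pm}$ manifolds}, arXiv:2610.06747.

\bibitem{HS} M. J. Hopkins and I. M. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. 70 (2005), 329--452.

\bibitem{Kervaire} M. A. Kervaire, \emph{Relative characteristic classes}, Amer. J. Math. 79 (1957), 517--558.

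\bibitem{KM} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Lavrukhin} V. Lavrukhin, \emph{Secondary Stiefel-Whitney numbers and corresponding cobordism groups}, arXiv:2512.06371.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{LMP} G. Lusztig, J. Milnor and F. P. Peterson, \emph{Semi-characteristics and cobordism}, Topology 8 (1969), 357--359.

\bibitem{Milnor1} J. W. Milnor, \emph{Topology from the Differentiable Viewpoint}, University Press of Virginia, 1965.

\bibitem{Milnor2} J. W. Milnor, \emph{Spin structures on manifolds}, Enseign. Math. 9 (1963), 198--203.

\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Reinhart} B. L. Reinhart, \emph{Cobordism and the Euler number}, Topology 2 (1963), 173--177.

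\bibitem{ST} G. Smirnov and R. Torres, \emph{Topology change and selection rules for high-dimensional $\Spin(1,n)_0$-Lorentzian cobordisms}, arXiv:1804.07813.

\bibitem{Sorkin} R. D. Sorkin, \emph{Topology change and monopole creation}, Phys. Rev. D 33 (1986), 978--982.

\end{thebibliography}

\end{document}
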